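\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Submaximality thresholds on general blow ups of $\PP^2$]
{A short computation of submaximality thresholds on general blow ups of $\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow up of $\PP^2$ at $r\ge 10$ very general points.
Assuming a generalization of the SHGH Conjecture, Farnik, Hanumanthu,
Huizenga, Schmitz and Szemberg determined which uniform line bundles on
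$X$ have a weakly submaximal curve. Their proof relies on a computer
search. We give a short proof by hand, based on the Cauchy--Schwarz
inequality and on the fact that a product of two consecutive integers is
nonnegative. We assume the conjecture only for irreducible curves, and we
show by an example that it fails for reducible ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a smooth complex projective surface
$X$. Following Demailly \cite{Dem}, one measures the positivity of $L$ at
a point $x$ by the \emph{Seshadri constant}
$$\varepsilon(X,L,x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_x C},$$
where $C$ runs over reduced and irreducible curves. This number is at
most $\sqrt{L^2}$. Its infimum over all points $x$ is the \emph{global
Seshadri constant} $\varepsilon(X,L)$.

Blow ups of $\PP^2$ at very general points are a natural place to look
for irrational Seshadri constants. At a very general point $x$,
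conditional examples were found in \cite{DKMS,HH}, and Laface and Ugaglia
\cite{LU} recently gave an unconditional one. For $\varepsilon(X,L)$ one
has to control the curves through special points as well. Farnik,
Hanumanthu, Huizenga, Schmitz and Szemberg \cite{FHHSS} proposed a
generalization of the SHGH Conjecture for this purpose. Their main result
\cite[Theorem 4.1]{FHHSS} assumes this conjecture and computes, for each
number $r\ge 10$ of points, a threshold $\mu_0$ with the following
property: the divisor $L=\mu H-\sum_i E_i$ has a curve with
$L\cdot C/\mult_xC\le\sqrt{L^2}$ exactly when $\mu\ge\mu_0$.

The difficulty is to exclude such curves when $\mu<\mu_0$. In
\cite{FHHSS} the multiplicities of a curve are first bounded by studying
a family of parabolas, and the problem is then reduced to finite lists of
``critical pairs''. For $10\le r\le 19$ both the bounds and the lists are
handled by computer; the list for $r=12$ alone has $27$ entries. A
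separate argument covers $r\ge 20$. We know of no other proof.

In this paper we reprove the theorem without listing curve classes and
without first bounding their multiplicities. We treat $x$ as one more
point to be blown up, and consider the canonical degree $e$ of the strict
transform of the curve. The Cauchy--Schwarz inequality leads to
$e\in\{1,2,3\}$. For fixed $e$, submaximality only becomes harder as the
degree of the curve or its multiplicity at $x$ grows. So a \emph{lower}
bound on the degree is all that is needed, and it comes from the
inequality $(m-j)(m-j-1)\ge 0$ for integers $m$ and $j$. The result is
Theorem \ref{thm-main}. The curves needed for $\mu\ge\mu_0$ are
constructed in Theorem \ref{thm-exist}. They are the curves of
\cite{FHHSS}, but we obtain them from the classical Chern class count of
singular members of a pencil, so that neither nonspeciality nor fixed
components have to be discussed.

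The closest related work is due to Jacob. Under the same conjecture, he
lists the six possible pairs (self-intersection, canonical degree) for a
negative curve on the blow up of $X$ at an arbitrary point
\cite[Lemma 5.1]{J1}. He combines this list with the Hodge index theorem
to bound Seshadri constants below by $1/2$. Our starting inequality
\eqref{eq-A} is the reformulation of the conjecture that he uses, and
Lemma \ref{lem-e} overlaps with his list, except that we must also treat
self-intersection zero. In \cite{J2} he deduces from the conjecture that
for $r\ge 36$ there is an open set of ample classes which are maximal at
every point.

\section{An upper bound for the submaximality threshold}\label{sec-exist}

Throughout, $X$ is the blow up of $\PP^2$ at $r\ge10$ very general points
$p_1,\dots,p_r$. We write $H$ for the pull-back of a line, $E_i$ for the
exceptional curves, and $K=-3H+\sum_iE_i$ for the canonical class. For a
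real number $\mu\ge\sqrt r$ we put
$$L(\mu)=\mu H-\sum_{i=1}^rE_i,\qquad s=\sqrt{L(\mu)^2}=\sqrt{\mu^2-r}.$$

\begin{definition}[{\cite[Section 2]{FHHSS}}]
A reduced and irreducible curve $C\subset X$ is \emph{weakly submaximal}
for $L(\mu)$ if $L(\mu)\cdot C\le s\mult_xC$ for some $x\in C$. If the
set of $\mu\ge\sqrt r$ for which such a curve exists is a closed
half-line, its endpoint is the \emph{submaximality threshold} for $r$.
\end{definition}

We reserve the symbol $\mu_0$ for the number
\begin{equation}\label{eq-mu0}
\mu_0=\begin{cases}
77/24 & \text{if } r=10,\\
4-\sqrt3/3 & \text{if } r=11,\\
(26-\sqrt{13})/6 & \text{if } r=13,\\
\sqrt{r+1} & \text{if } r=12 \text{ or } r\ge14.
\end{cases}
\end{equation}
Note that $\sqrt r<\mu_0\le\sqrt{r+1}$ in every case. Both halves of the
proof come down to a few instances of the inequality
$$I(d,M):\qquad d\mu-M\le 2s.$$

\begin{lemma}\label{lem-table}
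In each row of the following table, the last column is the set of
$\mu\ge\sqrt r$ satisfying $I(d,M)$. In particular, in each row $I(d,M)$
implies $\mu\ge\mu_0$.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccl}
\toprule
$r$ & $(d,M)$ & $M^2-r(d^2-4)$ & solutions\\
\midrule
$10$ & $(6,18)$ & $4$ & $[13/4,\ 7/2]$\\
$11$ & $(4,12)$ & $12$ & $[4-\sqrt3/3,\ 4+\sqrt3/3]$\\
$\ge12$ & $(4,12)$ & $144-12r$ & $\{4\}$ if $r=12$, otherwise none\\
\midrule
$10$ & $(10,31)$ & $1$ & $[77/24,\ 13/4]$\\
$11$ & $(7,22)$ & $-11$ & none\\
$12$ & $(6,19)$ & $-23$ & none\\
$13$ & $(4,13)$ & $13$ & $[(26-\sqrt{13})/6,\ (26+\sqrt{13})/6]$\\
$\ge14$ & $(4,13)$ & $169-12r$ & $[25/6,\ 9/2]$ if $r=14$, otherwise none\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In each row $M\le d\sqrt r$, so $d\mu-M\ge0$ and we may square $I(d,M)$.
It becomes $(d^2-4)\mu^2-2dM\mu+M^2+4r\le0$. The roots of the left side
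are $(dM\pm2\sqrt\Delta)/(d^2-4)$, where $\Delta$ is the entry in the
third column.
\end{proof}

The next statement is \cite[Theorem 2.5]{FHHSS} for $r\ge 10$. It does
not depend on any conjecture.

\begin{theorem}\label{thm-exist}
If $\mu\ge\mu_0$, then $L(\mu)$ has a weakly submaximal curve.
\end{theorem}

\begin{proof}
If $\mu\ge\sqrt{r+1}$, then $L(\mu)\cdot E_1=1\le s$. So we may assume
that $r\in\{10,11,13\}$ and $\mu_0\le\mu<\sqrt{r+1}$.

It suffices to find an effective divisor $D$ and a point $x$ with
$\mult_xD\ge2$ and $L(\mu)\cdot D\le2s$. Indeed, a component $C$ of $D$
which is not weakly submaximal has $L(\mu)\cdot C>0$, and so satisfies
$L(\mu)\cdot C>s\mult_xC$ whether or not it contains $x$. If this held
for all components, summing would give $L(\mu)\cdot D>2s$.

Consider the class
$$D=\begin{cases}
10H-4E_1-3(E_2+\dots+E_{10}) & \text{if } r=10,\\
4H-2E_1-(E_2+\dots+E_{11}) & \text{if } r=11,\\
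4H-(E_1+\dots+E_{13}) & \text{if } r=13.
\end{cases}$$
Counting conditions gives $h^0(\OO_X(D))\ge2$. We claim that some member
of $|D|$ has a point of multiplicity at least $2$. Let $\cP$ be the rank
$3$ bundle of first order principal parts of $\OO_X(D)$; see
\cite[Chapter 7]{EH}. It is an extension of $\OO_X(D)$ by $\Omega_X(D)$.
A section $\sigma$ of $\OO_X(D)$ induces, linearly in $\sigma$, a section
of $\cP$ which vanishes exactly where $\sigma$ vanishes to order at least
$2$. If the claim were false, two independent sections of $\OO_X(D)$
would span a trivial rank $2$ subbundle of $\cP$, and this would force
$c_2(\cP)=0$. But $c_2(X)=r+3$, so the Whitney formula gives
$$c_2(\cP)=3D^2+2K\cdot D+r+3,$$
which equals $24$, $20$ and $27$ in the three cases. This proves the
claim.

The condition $L(\mu)\cdot D\le 2s$ reads $I(10,31)$, $I(4,12)$ and
$I(4,13)$, respectively. For $r=10$ we may also take for $D$ twice a
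member of $|3H-E_1-\dots-E_9|$, and then the condition reads $I(6,18)$.
By Lemma \ref{lem-table}, the solutions of these inequalities cover
$[\mu_0,\sqrt{r+1}\,]$.
\end{proof}

\section{The generalized SHGH conjecture for irreducible curves}

Having a point of multiplicity $t\ge 2$ at an unspecified place should
impose $\binom{t+1}{2}-2$ conditions on a curve. The following conjecture
says that a reduced and irreducible curve exists only when this count
allows it.

\begin{conjecture}[{\cite[Conjecture 3.6 and Remark 3.7]{FHHSS}}]\label{conj}
Let $C\subset X$ be a reduced and irreducible curve of class
$dH-\sum_im_iE_i$ with $d\ge1$. If $C$ has a point of multiplicity
$t\ge1$, then
\begin{equation}\label{eq-count}\tag{$\ast$}
\binom{d+2}{2}-\sum_{i=1}^r\binom{m_i+1}{2}>
\max\left\{\binom{t+1}{2}-2,\,0\right\}.
\end{equation}
\end{conjecture}

In \cite[Conjecture 3.6]{FHHSS} the inequality \eqref{eq-count} is
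asserted for all reduced curves. The version above is the weaker one of
\cite[Remark 3.7]{FHHSS}, where it is noted to be sufficient for the main
theorem. The following example, which we have not seen in the literature
and do not use below, shows that the distinction matters.

\begin{example}
Let $r\ge11$, and let $q$ be the ninth base point of the pencil of cubics
through $p_1,\dots,p_8$. Since the points are very general, $q$ is none
of the $p_i$, and the members of the pencil through $p_9$, $p_{10}$ and
$p_{11}$ are three distinct smooth cubics. The sum of their strict
transforms is a reduced curve of class
$$9H-3(E_1+\dots+E_8)-E_9-E_{10}-E_{11}$$
with a triple point at $q$. The left side of \eqref{eq-count} is
$55-48-3=4$, and for $t=3$ the right side is also $4$. So
\eqref{eq-count} can fail for a reduced curve which is reducible.
\end{example}

\section{The submaximality threshold}

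We can now prove the theorem of Farnik, Hanumanthu, Huizenga, Schmitz and
Szemberg.

\begin{theorem}\label{thm-main}
Let $r\ge10$ and assume Conjecture \ref{conj}. Then the submaximality
threshold for $r$ exists and equals the number $\mu_0$ in \eqref{eq-mu0}.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm-exist}, it remains to consider
$\sqrt r\le\mu<\mu_0$. Then $s<1$, so no $E_i$ is weakly submaximal. A
weakly submaximal curve would therefore have class $dH-\sum_im_iE_i$ with
$d\ge1$ and $m_i\ge0$, and would have a point of some multiplicity
$t\ge1$ with
\begin{equation}\label{eq-sub}\tag{$\ast\ast$}
\mu d-\sum_{i=1}^rm_i\le st.
\end{equation}
It would also satisfy \eqref{eq-count}, by Conjecture \ref{conj}. This is
impossible by Proposition \ref{prop} below.
\end{proof}

\begin{proposition}\label{prop}
Let $r\ge10$ and $\sqrt r\le\mu<\mu_0$. No integers $d,t\ge1$ and
$m_1,\dots,m_r\ge0$ satisfy both \eqref{eq-count} and \eqref{eq-sub}.
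\end{proposition}

Until the end of the proof we suppose that such integers are given. Note
that $\mu>3$ and $0\le s<1$. Put $m_0=t$ and
$$e=\sum_{i=0}^rm_i-3d,\qquad \delta=\sum_{i=0}^rm_i^2-d^2.$$
For an actual curve, $e$ and $-\delta$ are the canonical degree and the
self-intersection of its strict transform on the blow up of $X$ at the
point of multiplicity $t$. Since
$\binom{d+2}{2}-\sum_{i=0}^r\binom{m_i+1}{2}=1-(e+\delta)/2$ is an
integer, \eqref{eq-count} says that
\begin{equation}\label{eq-A}
e+\delta\le\begin{cases}2&\text{if } t=1,\\ 4&\text{if } t\ge2.\end{cases}
\end{equation}
Inequality \eqref{eq-sub} becomes
\begin{equation}\label{eq-B}
(\mu-3)\,d+(1-s)\,t\le e.
\end{equation}
The useful feature of \eqref{eq-B} is that $d$ and $t$ both have positive
coefficients.

\subsection{Bounding the canonical degree}

\begin{lemma}\label{lem-e}
We have $e\in\{1,2,3\}$, and $e=1$ if $t=1$.
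\end{lemma}

\begin{proof}
By \eqref{eq-B} we have $e\ge1$. The vector
$(s,1,\dots,1)\in\mathbb R^{r+1}$ has length $\mu$, so \eqref{eq-sub} and
the Cauchy--Schwarz inequality give
$$\mu d\le sm_0+m_1+\dots+m_r\le\mu\sqrt{d^2+\delta}.$$
Hence $\delta\ge0$. The lemma now follows from \eqref{eq-A}, unless
$\delta=0$ and \eqref{eq-A} is an equality. Assume that this is the case.
Then Cauchy--Schwarz is an equality too, so there is an integer $m$ with
$$m_1=\dots=m_r=m,\qquad t=ms<m,\qquad d=m\mu .$$

Suppose that $t\ge3$, so that $e=4$ and $m\ge4$. We have $r-3\mu>1/4$.
For $r=10$ this holds because $\mu<13/4$, and for $r\ge11$ because
$r-3\sqrt{r+1}\ge11-3\sqrt{12}>1/4$. This gives the contradiction
$$1\ge e-t=m(r-3\mu)>1.$$

So $t\in\{1,2\}$ and $e=2t$. Then $rm=3d+t$ and $rm^2=d^2-t^2$, and
therefore
$$8t^2=(9d^2-t^2)-9(d^2-t^2)=rm\,(3d-t-9m).$$
Thus $rm$ divides $8t^2$, and $r$ and $m$ are powers of $2$. As $r\ge10$
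and $m>t$, we get $rm\ge16\cdot2t>8t^2$, again a contradiction.
\end{proof}

\subsection{Bounding the degree from below}

\begin{lemma}\label{lem-d}
We have $d\ge d_0$, where $d_0$ is given by the following table.
$$\begin{array}{c|cccc}
 & r=10 & r=11 & r=12 & r\ge13\\ \hline
e=1 & 3 & 3 & 3 & 3\\
e=2 & 6 & 4 & 4 & 4\\
e=3 & 10 & 7 & 6 & 4
\end{array}$$
\end{lemma}

\begin{proof}
For any integer $j$, every term of the sum
$$\sum_{i=0}^r(m_i-j)(m_i-j-1)=d^2+\delta-(2j+1)(3d+e)+j(j+1)(r+1)$$
is nonnegative. Take $j=0,1,2$ and eliminate $\delta$ by \eqref{eq-A}.
When $j=0$, use also that the term $t(t-1)$ is at least $2$ if $t\ge2$.
We obtain
\begin{align}
d(d-3)&\ge2e-2,\label{eq-j0}\\
(d-4)(d-5)&\ge14+4e-2r,\label{eq-j1}\\
(d-7)(d-8)&\ge46+6e-6r.\label{eq-j2}
\end{align}
By \eqref{eq-j0} we have $d\ge3$, and $d\ge4$ if $e\ge2$. If $(e,r)$ is
$(2,10)$ or $(3,12)$, the right side of \eqref{eq-j1} is $2$, so $d\ge6$.
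If $e=3$ and $r\le11$, it is at least $4$, so $d\ge7$. Finally, if
$(e,r)=(3,10)$, the right side of \eqref{eq-j2} is $4$, which excludes
$d=7,8,9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
If $e=1$, substitute $d\ge3$ and $t\ge1$ in \eqref{eq-B}. This gives
$3(\mu-3)\le s$, so both $I(6,18)$ and $I(4,12)$ hold.

Otherwise $e\in\{2,3\}$ and $t\ge2$, by Lemma \ref{lem-e}. Substituting
$d\ge d_0$ and $t\ge2$ in \eqref{eq-B} gives $I(d_0,\,3d_0+e-2)$. For
$e=2$ this is $I(6,18)$ if $r=10$, and $I(4,12)$ if $r\ge11$. For $e=3$
it is $I(10,31)$, $I(7,22)$, $I(6,19)$ or $I(4,13)$, according as $r=10$,
$r=11$, $r=12$ or $r\ge13$.

In every case Lemma \ref{lem-table} yields $\mu\ge\mu_0$, contrary to the
hypothesis.
\end{proof}

We finish by recovering the irrational global Seshadri constant of
\cite[Example 4.10]{FHHSS}.

\begin{example}
Assume Conjecture \ref{conj}, and take $r=10$ and
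$L=16H-5\sum_iE_i$, so that $L^2=6$. Since $\sqrt{10}<16/5<77/24$,
Theorem \ref{thm-main} shows that $L\cdot C>\sqrt6\,\mult_xC$ for every
reduced and irreducible curve $C$ and every $x\in C$. Hence $L$ is ample
by the Nakai--Moishezon criterion, and $\varepsilon(X,L,x)=\sqrt6$ at
every point. In particular $\varepsilon(X,L)=\sqrt6$.
\end{example}

\end{document}
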